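# A short proof of the Kueng–Jung theorem on nonnegative least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kueng and Jung proved that a random 0/1 matrix with $O(s\log(en/s))$ rows has the robust null space property, and that nonnegative least squares then recovers every nonnegative $s$-sparse vector from noisy measurements. We give a short proof from first principles. A union bound shows that one quadratic form is nonnegative on a finite set of integer vectors, and an exact averaging identity gives the required estimate on all of $\mathbb R^n$. The only tail inequality used is Markov's. The constants are explicit, and the number of rows matches the later improvement of Jeong, Li, Plan and Yılmaz. We also give a direct proof of Kueng and Jung's deterministic recovery theorem.

## 1. Statements

Let $1\le s\le n$ be integers. For $v\in\mathbb R^n$, let $v_S$ be its restriction to an index set $S$, and put $\sigma_s(v)=\min_{|S|=s}\|v_{S^c}\|_1$. Inequalities between vectors are coordinatewise.

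An $m\times n$ matrix $A$ has the *robust null space property* $\mathrm{NSP}(s,\rho,\tau)$ if

$$
\|v_S\|_2\le \frac{\rho}{\sqrt s}\|v_{S^c}\|_1+\tau\|Av\|_2
\qquad\text{for all } v\in\mathbb R^n,\ |S|\le s .
$$

Kueng and Jung [1] have two main results, one probabilistic and one deterministic. We prove both in the following stronger forms. Section 5 checks that they imply the original statements.

**Theorem 1 (0/1 matrices).** *Let $A$ be an $m\times n$ matrix with independent entries, equal to $1$ with probability $p\in(0,1)$ and to $0$ otherwise. Put $q=p(1-p)$. Let $0<\rho\le1$ and suppose that*

$$
qm\ \ge\ 2560\,\rho^{-2}\,s\log(en/s). \tag{1}
$$

*Then, with probability at least $1-e^{-qm/32}$, both of the following hold.*

*(a) $A$ has $\mathrm{NSP}(s,\rho,6/\sqrt{qm})$.*

*(b) If $\rho\le1/4$, then for all $x\ge0$ and $\eta\in\mathbb R^m$, every minimizer $x^\sharp$ of $\|Az-(Ax+\eta)\|_2$ over $z\ge0$ satisfies*

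$$
\|x^\sharp-x\|_2\le\frac{\sigma_s(x)}{\sqrt s}+\Big(\frac{12}{\sqrt q}+\frac1{p\sqrt s}\Big)\frac{\|\eta\|_2}{\sqrt m}.
$$

**Theorem 2 (arbitrary matrices).** *Let $A$ have $\mathrm{NSP}(s,\rho,\tau)$. Suppose that all coordinates of $A^Tt$ lie in $[1,\kappa]$ for some $t\in\mathbb R^m$, and that $\kappa\rho<1$. Then for all $x,z\ge0$, writing $R=\|A(z-x)\|_2$,*

$$
(1-\kappa\rho)\,\|z-x\|_2\le\frac{1+\rho}{\sqrt s}\Big((1+\kappa)\sigma_s(x)+\|t\|_2R\Big)+(1+\kappa)\tau R .
$$

## 2. Previous proofs and what is new

The difficulty in Theorem 1 is to bound $\|Av\|_2$ from below for infinitely many $v$ at once. It has been handled in the following ways.

- **Kueng and Jung [1]** use Mendelson's small-ball method, the Paley–Zygmund inequality with an uncentred fourth-moment calculation, a convex-hull inclusion, covering numbers and Dudley's inequality.
- **Shadmi, Jung and Caire [2]** treat biased subgaussian matrices. They remove the bias by subtracting rows in pairs, and then use the small-ball method and Dudley's inequality.
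- **Jeong, Li, Plan and Yılmaz [3, §5.2]** obtain the null space property with $m$ of order $\rho^{-2}q^{-1}s\log(en/s)$, the best bound I know for this property. They use a matrix deviation inequality built on refined Bernstein and Hanson–Wright inequalities and on chaining.

After centring, one could also use the standard arguments for centred matrices. The route through [4] needs two-sided concentration, nets of sparse spheres, an approximation argument, and the passage from restricted isometry to the null space property. Oliveira [5] and Lecué and Mendelson [6] first prove a uniform bound over all sparse vectors, by the PAC-Bayesian method and by VC theory respectively. They then extend it by Maurey's sampling argument.

For the deterministic theorem, [1] and its extension [7] transfer the null space property to a reweighted matrix. The proof in [1] then invokes [8, Theorem 4.25]. For $p\lesssim1/s$, Abdalla [9] proves a different, $\ell_1$, null space property with fewer rows. We do not address that result.

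**What is new is the proof.** Its main point is that the uniform bound over sparse vectors in [5, 6] is unnecessary. Maurey's argument evaluates the quadratic form only at sums of $k$ signed coordinate vectors. There are at most $\binom{2n+k-1}{k}$ such sums, few enough for a plain union bound at the right sample size. This removes the empirical-process step, and no net or approximation argument takes its place. Two smaller simplifications complete the proof:

- One estimate on the column sums of $A$ controls the error term in Maurey's argument and also supplies a positive vector in the row space.
- One coordinatewise inequality replaces the reweighting and the appeal to [8].

The individual devices are known. Row differencing is taken from [2]. The identity in Step 2 is the one behind [5, Lemma 5.1] and the Maurey lemma in [6, §2]. Its analogue for a finite grid in the simplex appears in quadratic optimization [10, 11]. Using a positive vector in the row space to control the $\ell_1$ norm is the idea of [12] and [1]. I have not found the finite-set shortcut applied to this theorem elsewhere.

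No result from these papers is used below. We use Markov's inequality, Cauchy–Schwarz, $1+y\le e^y$, and

$$
e^{-y}\le1-y+\tfrac12y^2\ \ (y\ge0),\qquad e^y\le1+y+y^2\ \ (|y|\le1),\qquad \binom ak\le\Big(\frac{ea}k\Big)^k .
$$

## 3. Proof of Theorem 1

Put $M=qm$ and $k=\lfloor40s/\rho^2\rfloor$, so that $k-1\ge36s/\rho^2$. Let $a_1,\dots,a_m$ be the rows of $A$, and let $d_1,\dots,d_n$ be its column sums. Let $B$ be the matrix with rows

$$
(a_{2i-1}-a_{2i})/\sqrt2,\qquad 1\le i\le\lfloor m/2\rfloor .
$$

Then $\|Bv\|_2\le\|Av\|_2$ for all $v$, because $(y-y')^2/2\le y^2+y'^2$. Also, $B$ has at least $2m/5$ rows, because $m\ge5$.

Define the quadratic form

$$
Q(v)=\|Bv\|_2^2-\frac M8\|v\|_2^2 .
$$

Let $U$ be the set of sums of $k$ signed standard basis vectors $\pm\mathbf e_j$, with repetitions allowed.

### Step 1. Finitely many inequalities

We claim that, with probability at least $1-e^{-M/32}$,

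$$
Q(u)\ge0\ \text{ for all }u\in U,\qquad |d_j-pm|\le M/2\ \text{ for all }j. \tag{2}
$$

Fix a unit vector $u$. The coordinates of $Bu$ are independent copies of $X=\sum_ju_j\xi_j$. Here the $\xi_j$ are independent, take each of the values $\pm1/\sqrt2$ with probability $q$, and vanish otherwise. Since $q\le1/4$,

$$
\mathbb EX^2=q,\qquad
\mathbb EX^4=\frac q2\sum_ju_j^4+3q^2\sum_{i\ne j}u_i^2u_j^2\le\frac{3q}4 .
$$

Hence $\mathbb Ee^{-X^2}\le1-q+3q/8\le e^{-5q/8}$, and Markov's inequality gives

$$
\mathbb P\{Q(u)<0\}\le e^{M/8}\,\mathbb Ee^{-\|Bu\|_2^2}\le e^{M/8}e^{-(5q/8)(2m/5)}=e^{-M/8}.
$$

By homogeneity, the bound $e^{-M/8}$ holds for every fixed $u\in\mathbb R^n$.

Likewise $\mathbb Ee^{\pm(A_{ij}-p)/4}\le1+q/16\le e^{q/16}$, so

$$
\mathbb P\{|d_j-pm|>M/2\}\le2e^{-M/8}e^{M/16}=2e^{-M/16}.
$$

Let $N=\binom{2n+k-1}k$, the number of multisets of size $k$ drawn from $2n$ symbols. Both $|U|$ and $2n$ are at most $N$. Since $k\ge40s$, we have $1+2n/k\le2n/s$ and $2^{k+1}\le e^k$. Together with (1), this gives

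$$
2N\le2\Big(\frac{2en}s\Big)^k\le\Big(\frac{en}s\Big)^{2k}\le e^{M/32}.
$$

So (2) fails with probability at most $2Ne^{-M/16}\le e^{-M/32}$, as claimed.

From now on, $A$ is a fixed 0/1 matrix satisfying (2).

### Step 2. Averaging

Each nonzero entry in column $j$ of $B$ uses up one $1$ and one $0$ from column $j$ of $A$. As $\min(p,1-p)\le2q$,

$$
\|B\mathbf e_j\|_2^2\le\tfrac12\min(d_j,\,m-d_j)\le\tfrac12\big(2M+\tfrac M2\big)=\tfrac54M .
$$

Thus $Q(\mathbf e_j)\le9M/8$.

Suppose that $\|v\|_1=1$. Let $Y_1,\dots,Y_k$ be independent random vectors, each equal to $\operatorname{sign}(v_j)\mathbf e_j$ with probability $|v_j|$. Each has mean $v$, and their sum always lies in $U$. Expand $Q(Y_1+\dots+Y_k)$ bilinearly. By independence, each of the $k(k-1)$ off-diagonal terms has mean $Q(v)$. Therefore

$$
0\le\mathbb E\,Q(Y_1+\dots+Y_k)=k(k-1)\,Q(v)+k\sum_j|v_j|\,Q(\mathbf e_j).
$$

By homogeneity, $Q(v)\ge-\frac{9M}{8(k-1)}\|v\|_1^2$ for every $v\in\mathbb R^n$. Equivalently,

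$$
\|v\|_2^2\le\frac8M\|Bv\|_2^2+\frac9{k-1}\|v\|_1^2 .
$$

Taking square roots and using $k-1\ge36s/\rho^2$, we obtain

$$
\|v\|_2\le\frac3{\sqrt M}\|Av\|_2+\frac\rho{2\sqrt s}\|v\|_1\qquad\text{for all }v\in\mathbb R^n. \tag{3}
$$

If $|S|\le s$, then $\|v\|_1\le\sqrt s\|v\|_2+\|v_{S^c}\|_1$. Insert this in (3) and move the term $\frac\rho2\|v\|_2\le\frac12\|v\|_2$ to the left. This gives

$$
\|v_S\|_2\le\|v\|_2\le\frac\rho{\sqrt s}\|v_{S^c}\|_1+\frac6{\sqrt M}\|Av\|_2 ,
$$

which proves (a).

### Step 3. Nonnegativity

The following observation holds for any real matrix $A$. Suppose that $w=A^Tt$ has all its coordinates in $[1,\kappa]$. Let $v=z-x$ with $x,z\ge0$, and put $v_j^-=\max(-v_j,0)$. Checking the two possible signs of $v_j$ gives

$$
|v_j|\le w_jv_j+(1+\kappa)v_j^-,\qquad v_j^-\le\min(|v_j|,x_j).
$$

Let $S$ index $s$ largest coordinates of $x$. Sum over $j$, using $v_j^-\le|v_j|$ on $S$ and $v_j^-\le x_j$ off $S$. Since $\langle w,v\rangle=\langle t,Av\rangle$, we get

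$$
\|v\|_1\le(1+\kappa)\big(\|v_S\|_1+\sigma_s(x)\big)+\|t\|_2\|Av\|_2 . \tag{4}
$$

For our 0/1 matrix take $t=\frac2{pm}(1,\dots,1)^T$, so that $\|t\|_2=2/(p\sqrt m)$. By (2) and $M\le pm$, each $w_j=2d_j/(pm)$ lies in $[1,3]$. Insert (4) with $\kappa=3$ into (3), using $\rho\le1/4$ and $\|v_S\|_1\le\sqrt s\|v\|_2$:

$$
\|v\|_2\le\frac12\|v\|_2+\frac{\sigma_s(x)}{2\sqrt s}+\Big(\frac3{\sqrt M}+\frac1{4p\sqrt{sm}}\Big)\|Av\|_2 .
$$

Finally take $z=x^\sharp$. Since $x$ is feasible, $\|Av-\eta\|_2\le\|\eta\|_2$, and so $\|Av\|_2\le2\|\eta\|_2$. Rearranging proves (b). ∎

## 4. Proof of Theorem 2

Let $v=z-x$, and let $T$ index $s$ coordinates of $v$ that are largest in absolute value. Put

$$
a=\|v_T\|_2,\qquad b=\frac{\|v_{T^c}\|_1}{\sqrt s},\qquad h=\frac{(1+\kappa)\sigma_s(x)+\|t\|_2R}{\sqrt s}.
$$

In (4), bound $\|v_S\|_1$ by $\|v_T\|_1$ and subtract $\|v_T\|_1$ from both sides. Since $\|v_T\|_1\le\sqrt s\,a$, this gives $b\le\kappa a+h$. The null space property gives $a\le\rho b+\tau R$. Substituting each inequality into the other,

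$$
(1-\kappa\rho)\,a\le\rho h+\tau R,\qquad(1-\kappa\rho)\,b\le h+\kappa\tau R. \tag{5}
$$

Off $T$ we have $|v_j|\le a/\sqrt s$, so $\|v\|_2^2\le a^2+ab\le(a+b)^2$. Adding the two inequalities in (5) finishes the proof. ∎

## 5. The original statements follow

This section only compares parameters.

**The probabilistic theorems.** The sampling rates in [1] are expressed through

$$
\alpha(p)=\frac{\Lambda}{q^3},\qquad\beta(p)=\frac{2p^2}{\Lambda},\qquad\text{where }\ \Lambda=\frac{p-(1-p)}{\log p-\log(1-p)},
$$

with $\Lambda=1/2$ at $p=1/2$. At $p=0$ and $p=1$ the factor $\alpha$ is infinite and there is nothing to prove. By the mean value theorem, $\Lambda$ lies between $p$ and $1-p$. Hence $\Lambda\ge q$, so $\alpha(p)\ge q^{-2}\ge4/q$ and $\beta(p)>0$.

Theorem 9 of [1] states that

$$
m\ge C_1\rho^{-2}\alpha(p)\,s\big(\log(en/s)+\beta(p)\big)
$$

rows give $\mathrm{NSP}(s,\rho,C_2q^{-3/2}m^{-1/2})$, with failure probability at most $e^{-q^2m/72}$. Theorem 1(a) implies this with $C_1=640$ and $C_2=3/2$.

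Theorem 3 of [1] states that $m\ge C\alpha(p)\,s(\log(en/s)+\beta(p))$ rows give

$$
\|x^\sharp-x\|_2\le E'q^{-3/2}\,\|\eta\|_2/\sqrt m
$$

for all nonnegative $s$-sparse $x$ and all $\eta$, with failure probability at most $(n+1)e^{-C'q^2m}$. We have

$$
\frac{12}{\sqrt q}+\frac1{p\sqrt s}\le\frac{12q+\sqrt q}{q^{3/2}}\le\frac{7}{2q^{3/2}} .
$$

So Theorem 1(b) with $\rho=1/4$ implies that statement with $C=10240$, $E'=7/2$ and $C'=1/8$, and without the factor $n+1$.

**The deterministic theorems.** Let $A$ have $\mathrm{NSP}(s,\rho,\tau)$ and let $w=A^Tt>0$. Put $\omega=\min_jw_j$ and $\kappa=\max_jw_j/\omega$, and assume $\kappa\rho<1$. Theorem 4 of [1] states, for a $t$ minimizing $\kappa$, that all $x,z\ge0$ satisfy

$$
(1-\kappa\rho)\|z-x\|_2\le2\kappa(1+\kappa\rho)^2\frac{\sigma_s(x)}{\sqrt s}+(3+\kappa\rho)\max(\kappa,\omega^{-1})\,(\|t\|_2+\tau)R .
$$

This follows term by term from our Theorem 2 applied to $t/\omega$, because

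$$
(1+\rho)(1+\kappa)\le2\kappa(1+\kappa\rho)^2,\qquad\frac{1+\rho}{\omega\sqrt s}\le\frac3\omega,\qquad1+\kappa\le3\kappa .
$$

Theorem 2 of [1] is presented there as a simplified version of their Theorem 4, for $\sigma_s(x)=0$. It leaves the hypothesis $\kappa\rho<1$ implicit, and an example from [7] shows that this hypothesis cannot be dropped. The matrix

$$
\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix}
$$

has the null space property with $s=1$ and $\rho=1/2$, and it admits $\kappa=2$. Yet it maps $(0,0,1)^T$ and $(1,1,0)^T$ to the same vector.
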